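\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tn}{T_{\mathrm{near}}}
\newcommand{\Tf}{T_{\mathrm{far}}}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Singular integrals by bisection of scales]{Singular integrals in uniformly convex spaces by bisection of scales}
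\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen proved that a bounded Calder\'on--Zygmund operator whose kernel lives on $n$ scales has norm $O(n^\theta)$, with $\theta<1$, on functions with values in a uniformly convex space. We give a short proof of this theorem, with the same exponent $\theta=1/p-1/q$ for martingale type $p$ and cotype $q$.

The operator commutes with each dyadic conditional expectation up to an error that is bounded for every Banach space. Repeatedly halving the range of scales then reduces the theorem to a geometric series. No paraproducts, BMO estimates, Haar coefficients or random cubes are needed, and the plain Dini condition on the kernel suffices.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Burkholder \cite{Burkholder} and Bourgain \cite{Bourgain}, the Hilbert transform is bounded on $\X$-valued $L_s$, $1<s<\infty$, exactly when the Banach space $\X$ has the UMD property. For other spaces, one can truncate the kernel and ask how quickly the norm grows with the number of scales that remain. The model case is
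\begin{equation*}
  Hf(i)=\sum_{1\leq j\leq M,\ j\neq i}\frac{f(j)}{i-j},\qquad 1\leq i\leq M,
\end{equation*}
for which the triangle inequality gives the bound $O(\log M)$. Hyt\"onen and Naor found that uniform convexity improves this to $O((\log M)^\theta)$ with $\theta<1$, and asked about general Calder\'on--Zygmund operators; see the account in \cite[Section 1]{Hyt}. Their question was settled in \cite{Hyt}, and our purpose is to give a much shorter solution.

The exponent $\theta$ is expressed through the following notions.

\begin{definition}\label{def:type}
Let $p\in(1,2]$, $q\in[2,\infty)$ and $s\in(1,\infty)$. Consider all finite $\X$-valued $L_s$-martingales on $\sigma$-finite measure spaces, with initial value $h_0$ and successive differences $h_1,\ldots,h_m$. The space $\X$ has {\em martingale type} $p$ if
\begin{equation*}
  \BNorm{\sum_i h_i}{L_s(\X)}\lesssim\BNorm{\Big(\sum_i\Norm{h_i}{\X}^p\Big)^{1/p}}{L_s},
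\end{equation*}
and {\em martingale cotype} $q$ if
\begin{equation*}
  \BNorm{\Big(\sum_i\Norm{h_i}{\X}^q\Big)^{1/q}}{L_s}\lesssim\BNorm{\sum_i h_i}{L_s(\X)},
\end{equation*}
with constants independent of the martingale.
\end{definition}

Neither property depends on $s$; see \cite[Section 3.5.d]{HNVW} or \cite[Chapter 10]{Pisier:book}. Pisier's theorem \cite{Pisier} says that a space with an equivalent uniformly convex norm has some martingale type $p>1$ and some martingale cotype $q<\infty$.

Here is the result, with the terminology explained in Section \ref{sec:setup}.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{Hyt}}]\label{thm:main}
On a doubling metric measure space $(E,d,\mu)$, let $K$ be a standard kernel with a Dini modulus of continuity, which vanishes outside $\{r\leq d(u,v)<R\}$. Put $n:=1+\log(R/r)$ and
\begin{equation*}
  Tf(u):=\int_E K(u,v)f(v)\,d\mu(v).
\end{equation*}
\begin{enumerate}
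  \item\label{it:triv} For every Banach space $\X$ and every $s\in[1,\infty]$, the norm of $T$ on $L_s(\mu;\X)$ is $O(n)$.
  \item\label{it:uc} Suppose that $s\in(1,\infty)$ and $\Norm{T\phi}{L_s(\mu)}\lesssim\Norm{\phi}{L_s(\mu)}$ for scalar functions $\phi$. If $\X$ has an equivalent uniformly convex norm, then there is $\theta\in[0,1)$ such that
  \begin{equation*}
    \Norm{Tf}{L_s(\mu;\X)}\lesssim n^\theta\Norm{f}{L_s(\mu;\X)}.
  \end{equation*}
  \item\label{it:theta} Under the same scalar bound, if $\X$ has martingale type $p$ and martingale cotype $q$, where $1<p\leq s\leq q<\infty$, this estimate holds with $\theta=1/p-1/q$.
\end{enumerate}
\end{theorem}

The hypotheses are slightly weaker than in \cite{Hyt}, where the Dini condition carries an additional logarithmic weight.

The proof in \cite{Hyt} follows the dyadic representation method for the $T(1)$ theorem, in a form close to \cite{GH}. It estimates Haar coefficients, extracts two paraproducts and bounds them by stopping times, and averages over random cubes to organise the remainder into shifts of increasing complexity. We replace all these steps by two observations. View $T$ as a matrix indexed by pairs of dyadic scales. First, a corner of this matrix, which takes all scales above a given one to all scales below it or vice versa, is bounded for {\em every} Banach space, regardless of its size (Proposition \ref{prop:corner}). Second, bisection writes the matrix as a sum of block diagonal matrices with $1,2,4,\ldots$ blocks, each made of at most two pieces of such corners. Martingale type and cotype bound the matrix with $2^j$ blocks by $O(2^{j\theta})$, and for $\theta>0$ the last of these bounds dominates their sum. The value $\theta=0$ occurs only for isomorphs of Hilbert spaces, by Kwapie\'n's theorem \cite{Kwapien}, and there the conclusion is immediate.

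The ingredients have a long history. Bisection is the device of Rademacher \cite{Rademacher} and Menshov \cite{Menshov}, familiar also from the logarithmic bound for the triangular projection \cite{KP}. The corner estimate adapts the usual proof that singular integrals map $L_\infty$ to BMO \cite[Chapter IV]{Stein}; its two extreme cases correspond to the tail estimates in \cite[Section 4]{Hyt}. The passage from martingale type to cotype by H\"older's inequality is also taken from \cite{Hyt}. Blocks of scales of geometrically growing length appear, in a different decomposition that involves paraproducts, in Li's recent scalar $T(1)$ theorem for Dini kernels on Euclidean spaces \cite{Li}. No result of \cite{Hyt} or \cite{Li} is used below.

\section{Set-up}\label{sec:setup}

Write $V(u,t):=\mu(B(u,t))$ for the measure of an open ball, and $V(u,v):=V(u,d(u,v))$. We assume that the Borel measure $\mu$ is doubling:
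\begin{equation*}
  0<V(u,2t)\lesssim V(u,t)<\infty.
\end{equation*}
Then $V(u,t)\asymp V(v,t)$ whenever $d(u,v)\leq t$, and in particular $V(u,v)\asymp V(v,u)$.

A {\em Dini modulus} is a non-decreasing function $\omega:[0,1]\to[0,\infty)$ such that $\int_0^1\omega(t)\,dt/t<\infty$. By monotonicity,
\begin{equation}\label{eq:Dini}
  \sum_{m=1}^\infty\omega(2^{-m})\leq\frac{1}{\log 2}\int_0^1\omega(t)\frac{dt}{t}<\infty.
\end{equation}
A measurable $K:E\times E\to\C$ is a {\em standard kernel} with this modulus if, for $u\neq v$ and $d(u,w)\leq\frac12 d(u,v)$,
\begin{gather}
  \abs{K(u,v)}\lesssim\frac{1}{V(u,v)},\label{eq:size}\\
  \abs{K(u,v)-K(w,v)}+\abs{K(v,u)-K(v,w)}\lesssim\omega\Big(\frac{d(u,w)}{d(u,v)}\Big)\frac{1}{V(u,v)}.\label{eq:smooth}
\end{gather}
Throughout, $K$ vanishes outside $\{r\leq d(u,v)<R\}$, where $0<r<R<\infty$. Thus $K(u,\cdot)$ is bounded and boundedly supported, and $Tf(u)$ is defined at every point when $f$ is integrable on balls.

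We abbreviate $\abs{f}:=\Norm{f(\cdot)}{\X}$ and $\Norm{f}{s}:=\Norm{f}{L_s(\mu;\X)}$, and write $\|S\|$ for the norm of an operator on $L_s(\mu;\X)$. Implied constants may depend on $s$ and on the constants in the hypotheses on $\mu$, $K$ and $T$. They depend on $\X$, $p$ and $q$ only in Section \ref{sec:final}, and never on $r$ or $R$.

For $\phi\geq0$, let
\begin{equation*}
  A_t\phi(u):=\frac{1}{V(u,t)}\int_{B(u,t)}\phi\,d\mu.
\end{equation*}
These averages are contractive on $L_\infty(\mu)$. They are uniformly bounded on $L_1(\mu)$ by Fubini's theorem, since $V(u,t)\asymp V(v,t)$ for $v\in B(u,t)$. By Jensen's inequality and doubling, respectively, we get
\begin{equation}\label{eq:ave}
  \Norm{A_t\phi}{s}\lesssim\Norm{\phi}{s}\quad(1\leq s\leq\infty),\qquad
  \int_{t\leq d(u,v)<2t}\frac{\phi(v)}{V(u,v)}\,d\mu(v)\lesssim A_{2t}\phi(u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:triv}]
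By \eqref{eq:size} and \eqref{eq:ave},
\begin{equation*}
  \int_E\abs{K(u,v)}\abs{f}(v)\,d\mu(v)\lesssim\sum_{m\geq0:\ 2^mr<R}A_{2^{m+1}r}\abs{f}(u).
\end{equation*}
There are $O(n)$ terms, each with $L_s$ norm $O(\Norm{f}{s})$.
\end{proof}

From now on, $s\in(1,\infty)$, and $T$ satisfies the scalar bound in Theorem \ref{thm:main}\eqref{it:uc}. Let $T'$ be the operator with kernel $K(v,u)$. The absolute convergence just proved gives $\pair{Tf}{g}=\pair{f}{T'g}$ for $f\in L_s(\mu;\X)$ and $g\in L_{s'}(\mu;\X')$. Hence $T'$ satisfies the same hypotheses as $T$, with $s'$ in place of $s$.

\section{Dyadic cubes}

We need only a rudimentary version of Christ's cubes \cite{Christ}, with no control of their boundaries and no lower bound on their measure. Let
\begin{equation*}
  \ell_k:=2^{k-3}r,\qquad k\geq1,
\end{equation*}
so that larger indices correspond to coarser scales.

\begin{lemma}\label{lem:cubes}
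There are countable Borel partitions $\mathscr D_k$ of $E$, $k\geq1$, whose members we call cubes, such that $\mathscr D_k$ refines $\mathscr D_{k+1}$, the cubes of $\mathscr D_k$ have diameter at most $\ell_k$, and every ball of radius $8\ell_k$ meets $O(1)$ cubes of $\mathscr D_k$.
\end{lemma}

\begin{proof}
Let $Z_k\subseteq E$ be a maximal set with mutual distances at least $\ell_k/4$. The balls $B(z,\ell_k/8)$, $z\in Z_k$, are disjoint, so by doubling a ball of radius $c\ell_k$ contains $O_c(1)$ points of $Z_k$. In particular, we can enumerate $Z_k$. Let $\pi_k(u)$ be the first point of $Z_k$ in $B(u,\ell_k/4)$, which exists by maximality. The map $z_k:=\pi_k\circ\cdots\circ\pi_1$ is Borel, and
\begin{equation*}
  d(u,z_k(u))<\tfrac14(\ell_1+\cdots+\ell_k)<\tfrac12\ell_k.
\end{equation*}
Let $\mathscr D_k$ consist of the non-empty fibres of $z_k$. The first two properties are now clear. For the third, a fibre that meets $B(u,8\ell_k)$ is labelled by a point of $Z_k\cap B(u,9\ell_k)$.
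\end{proof}

Let $N=2^J$ be the least power of two with $N\geq2+\log_2(R/r)$. Then
\begin{equation}\label{eq:N}
  4\ell_1=r,\qquad 2\ell_N\geq R,\qquad N\lesssim n.
\end{equation}
Denote by $\ave{f}_Q$ the average of $f$ over $Q$; cubes of measure zero can be ignored. Define
\begin{equation*}
  \E_0:=\Id,\qquad \E_kf:=\sum_{Q\in\mathscr D_k}1_Q\ave{f}_Q\quad(0<k<N),\qquad \E_N:=0.
\end{equation*}
These are contractions on $L_s(\mu;\X)$, with $\E_j\E_k=\E_{\max(j,k)}$ and $\pair{\E_kf}{g}=\pair{f}{\E_kg}$. To an interval $I=\{a+1,\ldots,b\}\subseteq\{1,\ldots,N\}$ we attach the projection
\begin{equation*}
  \D_I:=\E_a-\E_b,\qquad\|\D_I\|\leq2.
\end{equation*}
It depends additively on $I$, we have $\D_I\D_{I'}=0$ for disjoint intervals, and $\D_{\{1,\ldots,N\}}=\Id$.

\section{Estimates for the corners}

The following proposition is the only place where the smoothness of the kernel is used.

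\begin{proposition}\label{prop:corner}
For every Banach space $\X$ and all $1\leq k\leq N$,
\begin{equation*}
  \|(\Id-\E_k)T\E_{k-1}\|+\|\E_{k-1}T(\Id-\E_k)\|\lesssim1.
\end{equation*}
\end{proposition}

\begin{proof}
It is enough to bound the first operator. Indeed, that bound for $T'$ on $L_{s'}(\mu;\X')$ gives the second one, because $L_{s'}(\mu;\X')$ is norming for $L_s(\mu;\X)$.

For $Q\in\mathscr D_k$, let $Q^*$ be the union of the cubes of $\mathscr D_k$ at distance less than $2\ell_k$ from $Q$. Then
\begin{equation}\label{eq:star}
  B(u,2\ell_k)\subseteq Q^*\subseteq B(u,4\ell_k)\qquad\text{for all }u\in Q.
\end{equation}
Split $T=\Tn+\Tf$, where
\begin{equation*}
  \Tn f:=\sum_{Q\in\mathscr D_k}1_QT(1_{Q^*}f),\qquad
  \Tf f:=\sum_{Q\in\mathscr D_k}1_QT(1_{E\setminus Q^*}f).
\end{equation*}
Since $\|\Id-\E_k\|\leq2$ and $\|\E_{k-1}\|\leq1$, it suffices to show that
\begin{equation*}
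  \|\Tn\E_{k-1}\|\lesssim1\qquad\text{and}\qquad\|(\Id-\E_k)\Tf\|\lesssim1.
\end{equation*}

{\em The near part.} If $k=1$, then $\Tn=0$ by \eqref{eq:N} and \eqref{eq:star}. Let $k\geq2$. By Lemma \ref{lem:cubes} and \eqref{eq:star}, each $Q^*$ is the union of $O(1)$ cubes $P\in\mathscr D_{k-1}$, and each such $P$ lies in $Q^*$ for $O(1)$ cubes $Q\in\mathscr D_k$. The scalar bound gives $\Norm{T1_P}{s}^s\lesssim\mu(P)$. Therefore
\begin{equation*}
\begin{split}
  \Norm{\Tn\E_{k-1}f}{s}^s
  &=\sum_{Q\in\mathscr D_k}\BNorm{1_Q\sum_{\substack{P\in\mathscr D_{k-1}\\ P\subseteq Q^*}}(T1_P)\ave{f}_P}{s}^s\\
  &\lesssim\sum_{P\in\mathscr D_{k-1}}\mu(P)\Norm{\ave{f}_P}{\X}^s
  =\Norm{\E_{k-1}f}{s}^s\leq\Norm{f}{s}^s.
\end{split}
\end{equation*}

{\em The far part.} If $k=N$, then $\Tf=0$ by \eqref{eq:N} and \eqref{eq:star}. Let $k<N$. For $u\in Q\in\mathscr D_k$,
\begin{equation*}
  (\Id-\E_k)\Tf f(u)=\frac{1}{\mu(Q)}\int_Q\int_{E\setminus Q^*}\big(K(u,v)-K(w,v)\big)f(v)\,d\mu(v)\,d\mu(w).
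\end{equation*}
In this integral $d(u,w)\leq\ell_k\leq\frac12d(u,v)$, so \eqref{eq:smooth} applies. Splitting into the annuli $2^m\ell_k\leq d(u,v)<2^{m+1}\ell_k$ and using \eqref{eq:ave}, we obtain
\begin{equation*}
  \abs{(\Id-\E_k)\Tf f}\lesssim\sum_{m=1}^\infty\omega(2^{-m})A_{2^{m+1}\ell_k}\abs{f}.
\end{equation*}
The right side has $L_s$ norm $O(\Norm{f}{s})$ by \eqref{eq:Dini} and \eqref{eq:ave}.
\end{proof}

\section{Bisection of the scales}

For $0\leq j\leq J$, let $\mathscr I_j$ be the partition of $\{1,\ldots,N\}$ into $2^j$ intervals of equal length. If $I\in\mathscr I_j$ has left and right halves $I_-,I_+\in\mathscr I_{j+1}$, put
\begin{equation*}
  T_I:=\D_{I_-}T\D_{I_+}+\D_{I_+}T\D_{I_-}.
\end{equation*}
For a singleton $I\in\mathscr I_J$, put $T_I:=\D_IT\D_I$.

\begin{lemma}\label{lem:bisect}
For every Banach space $\X$,
\begin{equation*}
  T=\sum_{j=0}^J\sum_{I\in\mathscr I_j}T_I,\qquad T_I=\D_IT_I=T_I\D_I,\qquad\|T_I\|\lesssim1.
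\end{equation*}
\end{lemma}

\begin{proof}
The expansion follows by iterating
\begin{equation*}
  \D_IT\D_I=T_I+\D_{I_-}T\D_{I_-}+\D_{I_+}T\D_{I_+},
\end{equation*}
starting from $I=\{1,\ldots,N\}$. The second claim holds because $\D_I\D_{I'}=\D_{I'}\D_I=\D_{I'}$ for $I'\subseteq I$.

For the third, let $I',I''$ be intervals with $\max I'\leq k\leq\min I''$. Multiplication on either side by $\Id-\E_k$ leaves $\D_{I'}$ unchanged, and multiplication by $\E_{k-1}$ leaves $\D_{I''}$ unchanged. Thus
\begin{equation*}
\begin{split}
  \D_{I'}T\D_{I''}&=\D_{I'}\big[(\Id-\E_k)T\E_{k-1}\big]\D_{I''},\\
  \D_{I''}T\D_{I'}&=\D_{I''}\big[\E_{k-1}T(\Id-\E_k)\big]\D_{I'},
\end{split}
\end{equation*}
and both have norm $O(1)$ by Proposition \ref{prop:corner}. Apply this with $(I',I'')=(I_-,I_+)$, or with $I'=I''=I$ when $I$ is a singleton.
\end{proof}

\section{Final estimates}\label{sec:final}

The geometry of $\X$ now enters for the first time.

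\begin{lemma}\label{lem:level}
Let $\X$ have martingale type $p$ and martingale cotype $q$, where $p\leq s\leq q$. Then, for $0\leq j\leq J$,
\begin{equation*}
  \BNorm{\sum_{I\in\mathscr I_j}T_If}{s}\lesssim2^{j(1/p-1/q)}\Norm{f}{s}.
\end{equation*}
\end{lemma}

\begin{proof}
All sums are over $I\in\mathscr I_j$. For $h\in L_s(\mu;\X)$, list the functions $\D_Ih$ from the rightmost interval to the leftmost. Their partial sums are the functions $\E_ah$, with $a$ decreasing to $0$, and so form a martingale with final value $h$. Combining Definition \ref{def:type} with Minkowski's inequality, which applies since $p\leq s\leq q$, we get
\begin{equation*}
  \Big(\sum_I\Norm{\D_Ih}{s}^q\Big)^{1/q}\lesssim\Norm{h}{s}\lesssim\Big(\sum_I\Norm{\D_Ih}{s}^p\Big)^{1/p}.
\end{equation*}
Use the right inequality for $h=\sum_IT_If$, for which $\D_Ih=T_If=T_I\D_If$, and the left one for $h=f$. With $\|T_I\|\lesssim1$ and H\"older's inequality for $2^j$ terms, this gives
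\begin{equation*}
\begin{split}
  \BNorm{\sum_IT_If}{s}
  &\lesssim\Big(\sum_I\Norm{\D_If}{s}^p\Big)^{1/p}\\
  &\leq2^{j(1/p-1/q)}\Big(\sum_I\Norm{\D_If}{s}^q\Big)^{1/q}
  \lesssim2^{j(1/p-1/q)}\Norm{f}{s}.\qedhere
\end{split}
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:theta}]
Let $\theta=1/p-1/q$. If $\theta>0$, then Lemmas \ref{lem:bisect} and \ref{lem:level} and \eqref{eq:N} yield
\begin{equation*}
  \|T\|\lesssim\sum_{j=0}^J2^{j\theta}\leq\frac{N^\theta}{1-2^{-\theta}}\lesssim n^\theta.
\end{equation*}

If $\theta=0$, then $p=s=q=2$. Applied to sums with independent random signs $\varepsilon_i$, Definition \ref{def:type} shows that
\begin{equation*}
  \BNorm{\sum_i\varepsilon_ix_i}{L_2(\X)}^2\asymp\sum_i\Norm{x_i}{\X}^2
\end{equation*}
for all finite sequences in $\X$. Kwapie\'n's theorem \cite{Kwapien} states that a Banach space with this property is isomorphic to a Hilbert space, so we may assume that $\X$ is one. If $f_i$ are the coordinates of $f$ in an orthonormal basis of a separable subspace containing its essential range, then
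\begin{equation*}
  \Norm{Tf}{2}^2=\sum_i\Norm{Tf_i}{2}^2\lesssim\sum_i\Norm{f_i}{2}^2=\Norm{f}{2}^2.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:uc}]
By Pisier's theorem, $\X$ has martingale type $p>1$ and martingale cotype $q<\infty$. Both properties persist when $p$ is decreased and $q$ is increased, so we can arrange that $1<p\leq s\leq q<\infty$. Then \eqref{it:theta} applies, with $\theta=1/p-1/q<1$.
\end{proof}

\section{Concluding remarks}

For $\theta>0$, the scalar boundedness of $T$ was used only through the testing conditions
\begin{equation*}
  \Norm{T1_P}{s}\lesssim\mu(P)^{1/s},\qquad\Norm{T'1_P}{s'}\lesssim\mu(P)^{1/s'}
\end{equation*}
on the cubes of Lemma \ref{lem:cubes}. For $\theta=0$, these conditions and bisection give only $J+1=O(1+\log n)$, as all levels then contribute equally. Removing this logarithm under testing conditions alone is the task of a $T(1)$ theorem, and it accounts for the machinery in \cite{Hyt}. Theorem \ref{thm:main} does not require it: a positive power of $n$ absorbs the loss, and in the Hilbert space case the assumed scalar bound already gives the conclusion.

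Since paraproducts never appear here, our argument does not recover the separate, better estimates for them in \cite[Section 6]{Hyt}. Those estimates are of independent interest, but are not part of Theorem \ref{thm:main}.

\end{document}
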